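\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Lop}{\mathbf{L}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\vp}{\varphi}
\newcommand{\px}{\partial_x}
\newcommand{\de}{\delta_\eta}
\newcommand{\diff}{\,\mathrm{d}}

\begin{document}

\title[Sharp fronts and the cubic Burgers equation]{Well-Posedness of Approximate Equations for Sharp Fronts by Reduction to the Cubic Burgers Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
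We give a short proof of the local well-posedness theorems of Hunter and Shu for the cubic approximations of the Euler, surface quasi-geostrophic (SQG), and generalized SQG front equations. The proof applies the energy estimates for the cubic Burgers equation to each finite difference of the front and integrates over the step size. It needs no bounds on the interaction kernel, and it gives uniqueness at every regularity for which it gives existence.
\end{abstract}

\maketitle

\section{Introduction}

The approximate front equation
\begin{subequations}\label{eq}
\begin{align}
&\vp_t+\px\Q(\vp)+\Lop\vp_x=0,\qquad \vp(x,0)=\vp_0(x),\label{ivp}\\
&\Q(\vp)=\frac12\Big\{\vp^2\A\vp-\vp\A(\vp^2)+\frac13\A(\vp^3)\Big\},\label{flux}
\end{align}
\end{subequations}
was derived by Hunter and Shu \cite{HS} as a model for a sharp front $y=\vp(x,t)$ of small slope in the generalized surface quasi-geostrophic (gSQG) equation with parameter $\alpha$. Here
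\[
\A=\begin{cases} c\,|\px|^{3-\alpha}&\text{if $1<\alpha\le2$},\\ \px^2\log|\px|&\text{if $\alpha=1$},\end{cases}
\]
where $c$ is a real constant. The value $\alpha=2$ describes vorticity fronts in the Euler equations \cite{BH}, and $\alpha=1$ describes SQG fronts. For these fronts, $\Lop$ is a multiple of $|\px|^{1-\alpha}$ if $\alpha>1$, and of $\log|\px|$ if $\alpha=1$. We allow $\Lop$ to be any Fourier multiplier with a real, even symbol $b(k)$. Evenness ensures that $\Lop$ preserves real-valued functions.

There are two main well-posedness results in \cite{HS}, both for periodic data.\footnote{Theorem and equation numbers refer to the arXiv text of \cite{HS}.}
\begin{itemize}
\item[1.] If $1<\alpha\le2$, then solutions exist for short times in $\dot H^s(\T)$ for $s>7/2-\alpha$, and they are unique for $s>5/2$ \cite[Theorem 5.2]{HS}.
\item[2.] If $\alpha=1$ and $\Lop$ is arbitrary, then solutions exist in $\dot H^{\tau(t)}(\T)$ with a decreasing exponent $\tau(t)>5/2$, and they are unique while $\tau(t)>9/2$ \cite[Theorem 5.3]{HS}.
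\end{itemize}
The proofs write $\Q$ in terms of a four-wave interaction kernel. A sequence of lemmas bounds this kernel by its two smallest wavenumbers, with separate arguments for $\alpha>1$ and $\alpha=1$. The Euler case is credited there to Ifrim \cite{Ifr}.

Constantin, Dritschel, and Germain \cite{CDG} use an explicit kernel in a similar way to obtain an $H^s$-estimate for the related filamentation equation. For the physical choice of $\Lop$, the loss of derivatives in the SQG equation can be removed. Hunter, Shu, and Zhang \cite{HSZ} do this for $s>7/2$ under a restriction on the slope, and Ai and Avadanei \cite{AA1,AA2} treat the full front equations on the line at low regularity. These works use para-differential calculus and modified energies that depend on the dispersion.

Our proof rests on one observation. Let $\de f(x)=f(x)-f(x+\eta)$ and $v=\de\vp$. Then, for a constant $\kappa$,
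\begin{equation}\label{idea}
\big\langle|\px|^{2s}\vp_x,\Q(\vp)\big\rangle=\kappa\int_0^\infty\big\langle|\px|^{2s}v_x,v^3\big\rangle\,\eta^{\alpha-4}\diff\eta .
\end{equation}
The left side is half the rate of change of the $\dot H^s$-energy for \eqref{eq}. The inner product on the right is the same quantity for the cubic Burgers equation $v_t+(v^3)_x=0$. We may therefore apply the usual Burgers estimate for each fixed $\eta$, and the difference of two solutions can be handled in the same way. The interaction kernel never appears. The gSQG and SQG estimates differ only through one elementary integral, which is bounded for $\alpha>1$ and grows logarithmically for $\alpha=1$.

Theorems~\ref{th:gsqg} and~\ref{th:sqg} give both results of \cite{HS}, and they lower the uniqueness thresholds from $5/2$ to $7/2-\alpha$ and from $9/2$ to $5/2$, respectively. One constant has to be corrected. The energy inequality printed in \cite[Theorem 5.3]{HS} has the constant $1$ on its right side, and Remark~\ref{rem:const} shows that it is false in that form. We prove it with the constant $1+\epsilon$ for every $\epsilon>0$.

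Several ingredients come from earlier work. The integral form of the flux and the decreasing Sobolev exponent are taken from \cite{HS}. Symmetrization in $\eta$ is familiar from Gancedo's work on patches \cite{Gan}, and it is used in \cite{CDG} to construct weak solutions. The uniqueness argument is that of Yudovich \cite{Yud}. The Burgers estimates, the Galerkin method, and the argument for continuity in time are classical \cite{Tay}. Our contribution is the reduction to Burgers estimates through \eqref{idea}, which we have not seen elsewhere. No result from these papers is assumed.

Section~\ref{sec:diff} derives the finite-difference form of the equation and the energy estimates, and Section~\ref{sec:lwp} proves the two theorems. The Burgers estimates are proved in the Appendix.

\section{Finite-difference form of the approximate equation}\label{sec:diff}

Throughout the paper, $1\le\alpha\le2$, and $\sigma$ denotes an exponent with
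\[
\sigma>7/2-\alpha .
\]
In particular, $\sigma>3/2$. Constants may depend on $\alpha$, $c$, and $\sigma$.

\subsection{Notation}
All functions are real-valued and defined on $\T=\R/2\pi\Z$. We write $f=\sum\hat f(k)e^{ikx}$ and $\langle f,g\rangle=\frac1{2\pi}\int_\T fg\diff x$, and we set
\[
\|f\|_s^2=\sum_{k\ne0}|k|^{2s}|\hat f(k)|^2,\qquad
\|f\|_{s,\log}^2=\sum_{k\ne0}\log(1+|k|)\,|k|^{2s}|\hat f(k)|^2,\qquad
\|f\|_W=\sum_k|\hat f(k)|.
\]
The space $\dot H^s$ consists of the zero-mean functions with $\|f\|_s<\infty$. Note that $\|f\|_{L^\infty}\le\|f\|_W$.

Let $\rho=\min\{1,|\eta|\}$. The symbol of $\de$ satisfies $|1-e^{ik\eta}|\le2(|k|\rho)^\beta$ for nonzero integers $k$ and $0\le\beta\le1$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{holder}
\|\de f\|_W\le C\rho^\beta\|f\|_r\qquad\text{for $0\le\beta\le1$ and $r>\beta+1/2$}.
\end{equation}

\subsection{Integral form of the flux}
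The first formula in the next lemma is \cite[(4.1)]{HS}. We verify it directly.

\begin{lemma}\label{lem:flux}
There is a real constant $\kappa$ such that, for $\vp\in\dot H^\sigma$ and $f\in L^2$,
\begin{align}
\Q(\vp)&=\kappa\int_\R(\de\vp)^3\,|\eta|^{\alpha-4}\diff\eta,\label{strong}\\
\langle f,\Q(\vp)\rangle&=\kappa\int_0^\infty\big\langle\de f,(\de\vp)^3\big\rangle\,\eta^{\alpha-4}\diff\eta.\label{weak}
\end{align}
The map $\Q$ is continuous, and bounded on bounded sets, from $\dot H^\sigma$ to $L^2$. If $\alpha>1$, then the same is true from $\dot H^\sigma$ to $\dot H^\sigma$.
\end{lemma}

\begin{proof}
We use \eqref{holder} with $\beta=1$, Young's inequality, and $|k_1+k_2+k_3|^\sigma\le3^\sigma\sum|k_j|^\sigma$. For $f,g,h$ in the unit ball of $\dot H^\sigma$, these give
\[
\|\de f\,\de g\,\de h\|_{L^\infty}\le C\rho^3,\qquad\|\de f\,\de g\,\de h\|_\sigma\le C\rho^2 .
\]
The function $\rho^3|\eta|^{\alpha-4}$ is integrable, and so is $\rho^2|\eta|^{\alpha-4}$ if $\alpha>1$. Thus the integral in \eqref{strong} comes from a bounded trilinear map, which gives the stated mapping properties. The expression \eqref{flux} is also continuous from $\dot H^\sigma$ to $L^2$, because $H^\sigma$ is an algebra that $\A$ maps into $L^2$. It therefore suffices to prove \eqref{strong} for trigonometric polynomials.

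Let $\Q_\B$ denote \eqref{flux} with an operator $\B$ in place of $\A$. It is linear in $\B$. Expanding the cube and using the product rule, we find that
\[
\Q_{\de}(\vp)=\tfrac16(\de\vp)^3,\qquad\Q_{\px^2}(\vp)=0 .
\]
The operator $\int_{|\eta|>\epsilon}\de\,|\eta|^{\alpha-4}\diff\eta$ annihilates constants, and for $k\ne0$ its symbol is
\[
2|k|^{3-\alpha}\int_{\epsilon|k|}^\infty(1-\cos y)\,y^{\alpha-4}\diff y .
\]
If $\alpha>1$, this tends to a positive multiple of $|k|^{3-\alpha}$ as $\epsilon\to0$. If $\alpha=1$, it equals $-k^2\log|k|+(C_0-\log\epsilon)k^2+o(1)$ for a constant $C_0$, and the middle term contributes nothing to the flux. Only finitely many $k$ occur, so \eqref{strong} follows.

Finally, $(\delta_{-\eta}\vp)(x+\eta)=-\de\vp(x)$. Combining the contributions of $\eta$ and $-\eta$ in \eqref{strong} gives \eqref{weak}. The choice $f=1$ shows that $\Q(\vp)$ has zero mean.
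\end{proof}

\subsection{Energy estimates}
We define
\[
\ell(k)=\begin{cases}1&\text{if $1<\alpha\le2$},\\ \log(1+|k|)&\text{if $\alpha=1$}.\end{cases}
\]

\begin{proposition}\label{prop}
If $\vp$ is a zero-mean trigonometric polynomial and $s\ge0$, then
\begin{equation}\label{energy}
2\big|\big\langle|\px|^{2s}\vp_x,\Q(\vp)\big\rangle\big|\le K\|\vp\|_\sigma^2\sum_{k\ne0}\ell(k)|k|^{2s}|\hat\vp(k)|^2,
\end{equation}
where $K>0$ is uniform for bounded $s$. If $\vp,\psi\in\dot H^\sigma$ and $u=\vp-\psi$, then
\begin{equation}\label{stab}
\big|\langle u_x,\Q(\vp)-\Q(\psi)\rangle\big|\le C\big(\|\vp\|_\sigma+\|\psi\|_\sigma\big)^2\sum_{k\ne0}\ell(k)|\hat u(k)|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\beta=1$ if $\alpha=1$, and $2-\alpha<\beta<\min\{1,\sigma-3/2\}$ if $\alpha>1$. Let $v=\de\vp$. By \eqref{holder},
\[
\|v\|_W\le C\rho\|\vp\|_\sigma,\qquad\|v_x\|_W\le C\rho^\beta\|\vp\|_\sigma,
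\]
and the same bounds hold for $w=\de\psi$ in terms of $\|\psi\|_\sigma$. Since $\de$ commutes with Fourier multipliers, \eqref{weak} gives \eqref{idea} and
\[
\langle u_x,\Q(\vp)-\Q(\psi)\rangle=\kappa\int_0^\infty\big\langle(v-w)_x,v^3-w^3\big\rangle\,\eta^{\alpha-4}\diff\eta .
\]
We apply the Burgers estimates of Lemma~\ref{lem:burgers} under these two integrals. With $m(\eta)=\rho^{1+\beta}\eta^{\alpha-4}$, the left sides of \eqref{energy} and \eqref{stab} are then bounded, respectively, by
\[
C(s+1)3^s\|\vp\|_\sigma^2\int_0^\infty\|\de\vp\|_s^2\,m(\eta)\diff\eta,\qquad
C\big(\|\vp\|_\sigma+\|\psi\|_\sigma\big)^2\int_0^\infty\|\de u\|_0^2\,m(\eta)\diff\eta .
\]
It remains to check that
\[
\int_0^\infty|1-e^{ik\eta}|^2\,m(\eta)\diff\eta\le C\ell(k)\qquad\text{for integers $k\ne0$}.
\]
If $\alpha>1$, then $m$ is integrable, because $\beta+\alpha-3>-1$. If $\alpha=1$, then the integral is at most
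\[
\int_0^{1/|k|}k^2\eta\diff\eta+\int_{1/|k|}^1\frac{4}{\eta}\diff\eta+\int_1^\infty\frac4{\eta^3}\diff\eta=\frac52+4\log|k|.\qedhere
\]
\end{proof}

\section{Local well-posedness}\label{sec:lwp}

By a \emph{solution in $\dot H^\sigma$} on a compact interval $I$, we mean a bounded map $\vp\colon I\to\dot H^\sigma$ whose Fourier coefficients are absolutely continuous and satisfy
\begin{equation}\label{modes}
\hat\vp_t(k)+ik\,\widehat{\Q(\vp)}(k)+ik\,b(k)\hat\vp(k)=0 .
\end{equation}
This definition requires no growth condition on $b$. If $b$ is polynomially bounded, it gives exactly the distributional solutions in $L^\infty(I;\dot H^\sigma)$, up to a change on a null set of times.

\subsection{Uniqueness and Galerkin approximations}
The two lemmas in this subsection apply for all $1\le\alpha\le2$.

\begin{lemma}\label{lem:unique}
Two solutions in $\dot H^\sigma$ that agree at some $t_0\in I$ agree on all of $I$.
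\end{lemma}

\begin{proof}
Let $\vp$, $\psi$ be the solutions, and set $u=\vp-\psi$ and $y=\|u\|_0^2$. Since $b$ is real, it does not contribute to the derivative of $|\hat u(k)|^2$. Since $u_x$ and $\Q(\vp)-\Q(\psi)$ are bounded in $L^2$, we may integrate in time and sum over $k$. This shows that $y$ is Lipschitz continuous, with
\begin{equation}\label{L2}
\dot y=2\langle u_x,\Q(\vp)-\Q(\psi)\rangle .
\end{equation}
For every $N\ge3$ we have $\ell(k)\le\log N+|k|/N$. Hence \eqref{stab} gives $|\dot y|\le M(y\log N+1/N)$, where $M>0$ is independent of $N$ and $t$. By Gr\"onwall's inequality,
\[
y(t)\le M|t-t_0|\,N^{M|t-t_0|-1}.
\]
Letting $N\to\infty$, we get $y(t)=0$ for $|t-t_0|<1/M$. Finitely many repetitions cover $I$.
\end{proof}

Let $P_N$ be the projection onto the modes $1\le|k|\le N$. For $\vp_0\in\dot H^\sigma$, let $\vp^N=P_N\vp^N$ solve the finite-dimensional system
\[
\vp^N_t+\px P_N\Q(\vp^N)+\Lop\vp_x^N=0,\qquad\vp^N(0)=P_N\vp_0 .
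\]
For each fixed $s$, it satisfies
\begin{equation}\label{galerkin}
\frac{\mathrm d}{\mathrm dt}\|\vp^N\|_s^2=2\big\langle|\px|^{2s}\vp^N_x,\Q(\vp^N)\big\rangle .
\end{equation}
When $s=0$, the right side vanishes by \eqref{idea}, because $\langle v_x,v^3\rangle=0$. Thus $\vp^N$ exists for all $t\in\R$.

\begin{lemma}\label{lem:limit}
Suppose that $0\in I$ and that $\{\vp^N\}$ is bounded in $C(I;\dot H^\sigma)$. Then a subsequence converges in $C(I;L^2)$ to a solution of \eqref{eq} in $\dot H^\sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flux}, each Fourier coefficient of $\vp^N$ is Lipschitz in $t$, uniformly in $N$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which every coefficient converges uniformly. By Fatou's lemma, the limit $\vp$ is bounded in $\dot H^\sigma$.

Fix $7/2-\alpha<r<\sigma$. The modes $|k|>J$ have $\dot H^r$-norm $O(J^{r-\sigma})$, uniformly in $N$ and $t$, so the subsequence converges in $C(I;\dot H^r)$. Since $\Q\colon\dot H^r\to L^2$ is continuous and bounded on bounded sets, we may pass to the limit in the time-integrated equation for each mode. This gives \eqref{modes} and $\vp(0)=\vp_0$.
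\end{proof}

\subsection{The approximate gSQG equation $(1<\alpha\le2)$}

\begin{theorem}\label{th:gsqg}
Let $1<\alpha\le2$ and $s>7/2-\alpha$, and let $b$ be bounded. If $\vp_0\in\dot H^s$, then \eqref{eq} has a solution
\[
\vp\in C([0,T];\dot H^s)\cap C^1([0,T];\dot H^{s-1}),
\]
where $T>0$ depends on the data only through $\|\vp_0\|_s$. It is the only solution in $\dot H^s$.
\end{theorem}

\begin{proof}
Let $E=\|\vp^N\|_s^2$ and $E_0=\|\vp_0\|_s^2$. By \eqref{galerkin} and \eqref{energy} with $\sigma=s$, we have $|\dot E|\le KE^2$. Therefore
\begin{equation}\label{apriori}
\|\vp^N(t)\|_s^2\le\frac{E_0}{1-KE_0|t|}\qquad\text{for $|t|\le T=\frac1{1+2KE_0}$}.
\end{equation}
Lemma~\ref{lem:limit} gives a solution $\vp$ on $[-T,T]$, which also satisfies \eqref{apriori} by Fatou's lemma. It is unique by Lemma~\ref{lem:unique}.

The solution is weakly continuous in $\dot H^s$, since it is bounded and its Fourier coefficients are continuous. By \eqref{apriori}, $\limsup_{t\to0}\|\vp(t)\|_s\le\|\vp_0\|_s$, so $\vp$ is strongly continuous at $t=0$. Restarting the construction at any other time and using uniqueness, we get $\vp\in C([0,T];\dot H^s)$. Finally, $\Q$ and $\Lop$ are continuous on $\dot H^s$, so $\vp_t=-\px(\Q(\vp)+\Lop\vp)$ belongs to $C([0,T];\dot H^{s-1})$.
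\end{proof}

\subsection{The approximate SQG equation $(\alpha=1)$}
As in \cite{HS}, we absorb the logarithm in \eqref{energy} by letting the Sobolev exponent decrease. A linear rate is enough.

\begin{theorem}\label{th:sqg}
Let $\alpha=1$, $\tau_0>5/2$, and $\epsilon>0$, and let $b$ be any real, even symbol. If $\vp_0\in\dot H^{\tau_0}$, then there are $T,\lambda>0$, depending only on $\tau_0$, $\epsilon$, and $\|\vp_0\|_{\tau_0}$, with the following properties. The exponent $\tau(t)=\tau_0-\lambda t$ exceeds $5/2$ on $[0,T]$, and \eqref{eq} has a solution on $[0,T]$ with
\begin{equation}\label{sqgest}
\sup_{0\le t\le T}\|\vp(t)\|_{\tau(t)}^2+\|\vp_0\|_{\tau_0}^2\int_0^T\|\vp(t)\|_{\tau(t),\log}^2\diff t\le(1+\epsilon)\|\vp_0\|_{\tau_0}^2 .
\end{equation}
For every $\sigma>5/2$, any solution in $\dot H^\sigma$ with the same initial data agrees with $\vp$ on their common time interval.
\end{theorem}

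\begin{proof}
Uniqueness follows from Lemma~\ref{lem:unique}, applied with the exponent $\min\{\sigma,\tau(T)\}$.

For existence, we may assume that $E_0=\|\vp_0\|_{\tau_0}^2$ is positive. Choose $0<\theta\le1/4$ so small that $\tau_0-\theta>5/2$ and $(1+\theta)e^{2\theta}\le1+\epsilon$. Let $K$ be the constant in \eqref{energy} for $\sigma=\tau_0-\theta$ and $s\le\tau_0$, and set
\[
\lambda=(2K+1/\theta)E_0,\qquad T=\theta/\lambda,\qquad E(t)=\|\vp^N(t)\|_{\tau(t)}^2,\qquad F(t)=\|\vp^N(t)\|_{\tau(t),\log}^2 .
\]
On $[0,T]$ we have $\tau\ge\tau_0-\theta$. Using \eqref{galerkin}, \eqref{energy}, and $\log|k|\ge\log(1+|k|)-1$, we get
\[
\dot E\le-2\lambda\sum_{k\ne0}\log|k|\cdot|k|^{2\tau}|\hat\vp^N(k)|^2+KEF\le2\lambda E-(2\lambda-KE)F .
\]
As long as $E\le2E_0$, it follows that $\dot E+\lambda F\le2\lambda E$, and hence that
\[
E(t)+\lambda\int_0^tF(t')\diff t'\le e^{2\lambda t}E_0\le e^{2\theta}E_0<2E_0 .
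\]
By continuity, this bound holds on all of $[0,T]$. Lemma~\ref{lem:limit} now gives a solution, which satisfies the same bound by Fatou's lemma. Since $E_0\le\theta\lambda$, the two terms on the left of \eqref{sqgest} are at most $e^{2\theta}E_0$ and $\theta e^{2\theta}E_0$, respectively.
\end{proof}

\begin{remark}\label{rem:const}
In \cite[Theorem 5.3]{HS}, the estimate \eqref{sqgest} is printed with $\epsilon=0$ and with a numerical constant $C>0$ in front of the integral. That inequality fails for nonzero data, because the supremum alone is at least $\|\vp_0\|_{\tau_0}^2$.

It still fails if the supremum is replaced by the value at $t=T$. Indeed, \eqref{L2} with $\psi=0$ and \eqref{weak} show that every solution conserves $\|\vp\|_0$. For $\vp_0=\cos x$, we then have $\|\vp(T)\|_{\tau(T)}\ge\|\vp_0\|_0=\|\vp_0\|_{\tau_0}$, while the integral is positive. Thus the factor $1+\epsilon$ cannot be removed.
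\end{remark}

\appendix
\section{Inequalities for the cubic Burgers flux}

For completeness, we prove the two classical estimates used in Proposition~\ref{prop}. The first relies on the same multiplier bound as \cite[Lemma A.1]{HS}, which we obtain from the mean value theorem.

\begin{lemma}\label{lem:burgers}
If $v$ is a zero-mean trigonometric polynomial and $s\ge0$, then
\[
\big|\big\langle|\px|^{2s}v_x,v^3\big\rangle\big|\le24(s+1)3^s\,\|v\|_W\|v_x\|_W\|v\|_s^2 .
\]
If $v,w\in\dot H^\sigma$, then
\[
\big|\big\langle(v-w)_x,v^3-w^3\big\rangle\big|\le\big(\|v\|_W+\|w\|_W\big)\big(\|v_x\|_W+\|w_x\|_W\big)\|v-w\|_0^2 .
\]
\end{lemma}

\begin{proof}
Let $p(k)=k|k|^{2s}$. By symmetry,
\[
\big\langle|\px|^{2s}v_x,v^3\big\rangle=\frac i4\sum_{k_1+k_2+k_3+k_4=0}\ \sum_{j=1}^4p(k_j)\,\hat v(k_1)\hat v(k_2)\hat v(k_3)\hat v(k_4).
\]
At the cost of a factor $24$, we may assume that $|k_1|\ge|k_2|\ge|k_3|\ge|k_4|$. Then $|k_1+k_2|\le2|k_3|$ and $|k_1|\le3|k_2|$, so
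\[
\Big|\sum_{j=1}^4p(k_j)\Big|\le|p(k_1)-p(-k_2)|+2|k_3|^{2s+1}\le4(s+1)|k_1|^{2s}|k_3|\le4(s+1)3^s|k_1|^s|k_2|^s|k_3| .
\]
The first estimate follows by applying the Cauchy--Schwarz inequality in $k_1$ and then summing over $k_3$ and $k_4$. The second follows from the integration by parts
\[
\big\langle(v-w)_x,v^3-w^3\big\rangle=-\tfrac12\big\langle(v^2+vw+w^2)_x,(v-w)^2\big\rangle.\qedhere
\]
\end{proof}

\begin{remark}
Hunter and Shu deduce their gSQG theorem from an auxiliary result on abstract kernels \cite[Theorem 5.1]{HS}. We have not needed it, but it can be recovered by combining their Fourier estimates with Section~\ref{sec:lwp}. Suppose that $\Q(\vp)=\Q(\vp,\vp,\vp)$, where
\[
\langle f_1,\Q(f_2,f_3,f_4)\rangle=\frac16\sum_{\substack{k_1+k_2+k_3+k_4=0\\ k_j\ne0}}S(k_1,k_2,k_3,k_4)\prod_{j=1}^4\hat f_j(k_j).
\]
Assume that $S$ is real, even, and symmetric, and that $|S|\le C|k_3|^\mu|k_4|^\nu$ whenever $|k_1|\ge\dots\ge|k_4|$, where $\mu,\nu\ge0$. Then $|S|\le C|k|^\mu|l|^\nu$ for any two of the four wavenumbers with $|k|\ge|l|$. For $\sigma>\max\{\mu+3/2,\nu+1/2\}$, Young's inequality gives the following.
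\begin{itemize}
\item[1.] The trilinear map $\Q$ is bounded on $\dot H^\sigma$. Take $k,l$ to be the two smaller input wavenumbers, and bound the output wavenumber by three times the largest input wavenumber.
\item[2.] The estimate \eqref{energy} holds with $\ell=1$. Insert $S$ in the proof of Lemma~\ref{lem:burgers}. The same symmetrization shows that $\langle\vp_x,\Q(\vp)\rangle=0$.
\item[3.] The estimate \eqref{stab} holds with $\ell=1$. The inner product is a sum of three terms $\langle u_x,\Q(u,f,g)\rangle$ with $f,g\in\{\vp,\psi\}$. Symmetrizing in $k_1,k_2$ replaces the factor $k_1$ by $-(k_3+k_4)/2$, so the multiplier is at most $C|k|^{\mu+1}|l|^\nu$ with $\{k,l\}=\{k_3,k_4\}$.
\end{itemize}
The proof of Theorem~\ref{th:gsqg} uses no other property of $\Q$. Its conclusions, including uniqueness, therefore hold for these kernels whenever $s>\max\{\mu+3/2,\nu+1/2\}$.
\end{remark}

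\end{document}
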